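\documentclass[aps,prx,reprint,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ev}{E_{\rm vis}}
\newcommand{\Ep}{E_{\rm ph}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A sharp threshold for phantom repulsion in the super-Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A highly excited one-dimensional gas of attractive bosons can appear repulsive when only its slow atoms are counted. The unseen kinetic energy has been called phantom energy. Here, we prove that this change of sign occurs throughout the gas branch of the attractive Lieb-Liniger model, and we find its threshold. If momenta are counted with a Lorentzian acceptance of half width at most $\hbar/a_{\rm 1D}$, where $a_{\rm 1D}$ is the scattering length, then the phantom energy exceeds the entire attractive interaction energy. This holds at every density and for every rapidity distribution, and it fails for any wider Lorentzian. We also bound the momentum distribution at this resolution from both sides, using only the rapidities. The proofs rest on sum rules for the transfer matrix, evaluated at the momentum of the two-body bound state.
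\end{abstract}

\maketitle

The sign of an interaction can depend on the scale at which it is probed: Once short wavelengths are discarded, the remaining modes feel a renormalized coupling. Such statements are usually under control only for a few particles or for a dilute gas. The super-Tonks-Girardeau (sTG) gas~\cite{Astra,Batchelor,Haller} poses the question far outside these limits. It is a strongly correlated excited state of attractive bosons in one dimension (1D) that contains no bound clusters. With dipolar atoms it can be followed from infinite to weak attraction, through a regime identified as a quantum many-body scar~\cite{Kao}.

Yang \emph{et al.}~\cite{Yang} compressed this scar state and found that its measured kinetic energy dipped and stayed below the total energy, as it would in a repulsive gas. They called the deficit phantom energy, located part of it in a high-momentum shoulder, and gave a qualitative two-particle explanation. Two questions remained. Which many-body states appear repulsive? And below what momentum?

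To our knowledge, existing theory answers neither. Generalized hydrodynamics (GHD)~\cite{Castro,Bertini} gives the full kinetic energy, but not how it is shared among momenta. Local and density correlations of the sTG gas are known~\cite{Kormos,Panfil}, and the contact fixes a $p^{-4}$ tail~\cite{Olshanii,Tan}, but only asymptotically. One-body correlations of the lowest sTG state have been studied with hard rods~\cite{Astra}. Bethe-ansatz computations of the momentum distribution in large systems are numerical~\cite{Caux}, and a recent one for the states produced by interaction cycles is restricted to repulsive coupling~\cite{Bastianello}.

In this work we answer both questions for a Lorentzian acceptance, with no expansion in the density or the coupling. We consider $N$ bosons on a ring of length $L$, with density $n=N/L$ and the Lieb-Liniger Hamiltonian~\cite{Lieb}
\be\label{eq:H}
H=-\frac{\hbar^2}{2m}\sum_j\partial_{x_j}^2+g_{\rm 1D}\sum_{j<k}\delta(x_j-x_k),
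\ee
where $g_{\rm 1D}<0$. The two-body bound state decays as $e^{-\kappa|x|}$, with $\kappa=1/a_{\rm 1D}=m|g_{\rm 1D}|/2\hbar^2$, and the usual coupling parameter is $\gamma=-2\kappa/n$. By \emph{gas states} we mean the eigenstates with real rapidities $\lambda_j$ and distinct quantum numbers, which continue the Tonks-Girardeau eigenstates to finite attraction (Sec.~\ref{sec:gas}). From now on $\hbar=2m=1$.

Let $E=E_K+E_I$ be the sum of the kinetic and interaction energies per atom. Attraction means that $E_K>E$. Counting momenta with an acceptance of half width $k_c$ splits $E_K$ into a visible and a phantom part,
\be\label{eq:vis}
\Ev(k_c)=\Big\langle\frac{p^2}{1+p^2/k_c^2}\Big\rangle,\qquad \Ep=E_K-\Ev ,
\ee
where the average is over the momentum distribution. An observer infers an interaction energy $E-\Ev$. The gas therefore appears repulsive when $\Ep>|E_I|$.

Two atoms on a line, with zero total momentum, show why $\kappa$ is the relevant scale. Their relative wavefunction $\chi$ is orthogonal to the bound state, whose Fourier transform is proportional to $1/(p^2+\kappa^2)$. Hence $\chi(0)=\int\frac{dp}{2\pi}\hat\chi(p)\,p^2/(p^2+\kappa^2)$, and the Cauchy-Schwarz inequality gives
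\be
2\kappa|\chi(0)|^2\le\int\frac{dp}{2\pi}\,|\hat\chi(p)|^2\frac{p^4}{p^2+\kappa^2}.
\ee
This reads $|E_I|\le\Ep(\kappa)$. The argument does not extend to a dense gas, in which other atoms lie between the members of a pair.

Our main result is that the conclusion survives nonetheless. \emph{There is a pure number $\ell_0$ such that, whenever $\kappa L\ge\ell_0$, every gas state of $N\ge4$ atoms obeys}
\be\label{eq:main}
\Ev(k_c)<E\qquad\text{for all }k_c\le\kappa .
\ee
\emph{For each $k_c>\kappa$ there are gas states that violate this inequality, also in the thermodynamic limit.} The number $\ell_0$ does not depend on $N$ or on the state. By linearity, Eq.~\eqref{eq:main} holds in any mixture of these states, and thus in thermal and generalized Gibbs ensembles on the gas branch. It also holds for any acceptance that lies below the Lorentzian, such as $e^{-p^2/\kappa^2}$.

The proof replaces the Lorentzian by a quantity whose moments can be computed. Removing an atom changes the total momentum by $p$, and it also multiplies the eigenvalue of the transfer matrix by some factor $\zeta$. At spectral parameter $i\kappa$, the combination $(1-\zeta)/2$ approximates $1/(1-ip/\kappa)$, whose real part is the Lorentzian. We obtain both the mean of this approximation and its mean-square error in closed form. The error grows with the density. However, the rapidities obey an exclusion principle, so a dense gas must also have a broad rapidity distribution. This broadening always compensates for the error. The derivations are in the Supplementary Information.

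The same sum rules quantify the phantom energy. We now set $\kappa=1$ and define
\be
t(\lambda)=\frac1{1+\lambda^2},\quad w=1-t,\quad v=\frac{dw}{d\lambda},
\ee
as well as $\lambda_{jk}=\lambda_j-\lambda_k$ and $K_{jk}=4/(\lambda_{jk}^2+4)$. A function with values $F_j=F(\lambda_j)$ is dressed by solving
\be\label{eq:dress}
\tilde F_j=F_j+\frac1L\sum_kK_{jk}(\tilde F_j-\tilde F_k).
\ee
In the thermodynamic limit, this is the linear equation that GHD already solves for the effective velocity. An overline denotes the average over rapidities, and $[F_1,F_2]=\overline{F_1(\tilde F_2-F_2)}$. In this notation, the known energies are $E=\overline{\lambda^2}$ and $|E_I|=2[\lambda,\lambda]$. We find
\be\label{eq:encl}
\big|\Ev(\kappa)-\overline w-\Delta\big|\le\delta^2 ,
\ee
up to terms exponentially small in $L$, where
\begin{align}
\delta^2&=2[\lambda^2,w],\qquad \Omega_{jk}=\tilde v_j\tilde t_k-\tilde v_k\tilde t_j,\nonumber\\
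\Delta&=\frac1{NL}\sum_{j<k}K_{jk}\lambda_{jk}(\lambda_j+\lambda_k)^2\,\Omega_{jk}.\label{eq:Delta}
\end{align}
Shifting $p$ and all $\lambda_j$ by a common amount moves the center of the Lorentzian. Equation~\eqref{eq:encl} therefore bounds the whole momentum distribution, convolved with a Lorentzian of half width $\kappa$. It is valid at all densities, but is tightest at strong attraction. For the lowest gas state, the leading terms are $|E_I|/E\approx4/|\gamma|$ and $\delta^2/E\approx64\pi^2/(15|\gamma|^3)$. At the initial scar coupling of Ref.~\cite{Yang}, $\gamma=-15.5$, they amount to 26\% and 1\%.

A filter lowers the kinetic energy of free particles too, so it is important to isolate the part due to interactions. Suppose that all $|\lambda_j|\le q\ll1$. The loss for free particles would be $O(q^4)$, whereas $|E_I|\approx2n\Var\lambda$ is of order $q^3$ in a degenerate gas. For fixed $k_c$ and large $L$, we find
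\be\label{eq:dilute}
E-\Ev(k_c)=\tfrac12\,\vartheta\,(1-k_c^2)\,|E_I|+O(q^4),
\ee
with $\vartheta$ between $1$ and $k_c^{-2}$. The apparent interaction energy is thus comparable to $|E_I|$ and changes sign at $k_c=\kappa$, which shows that the threshold is sharp. Equation~\eqref{eq:dilute} also contains the paradox of Ref.~\cite{Yang}. Compare a very dilute state with a compressed one that has the same $E$ and $|E_I|\gg q^4$. Compression raises the true kinetic energy, yet it lowers the visible one if $k_c<\kappa$. If $k_c>\kappa$, it raises both.

The shape of the acceptance matters. As an estimate, assigning all the hidden energy to the contact tail~\cite{Olshanii,Tan} gives $\Ep\approx(\kappa/k_c)|E_I|$ for a Lorentzian, consistent with Eq.~\eqref{eq:dilute}. For an abrupt cutoff, the same estimate puts the threshold at $2\kappa/\pi$. We have not proved an analog of Eq.~\eqref{eq:main} for that case. We do prove that, for $q\ll1$, an abrupt cutoff hides at most $\frac12(1+k_c^{-2})^2|E_I|+O(q^4)$. The coefficient is below one for $k_c>1.56\kappa$.

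These results concern Eq.~\eqref{eq:H}, which omits the trap and the long-range dipolar interaction. They apply at every instant of a trap quench to the extent that each fluid cell is a mixture of gas states, as the GHD model of Ref.~\cite{Yang} assumes. The sTG parameters quoted there imply $n\approx0.7\,\mu{\rm m}^{-1}$. Assuming a similar density for the scar state gives $\kappa\approx0.6k_{\rm R}$, where $\hbar k_{\rm R}$ is the recoil momentum. The high-resolution data then extend to roughly $4\kappa$, so Eq.~\eqref{eq:main} does not explain the deficit that remained in them. Equation~\eqref{eq:encl} offers a way to test its origin. The average $\av{t(p)}=1-\Ev(\kappa)$ is insensitive to a small number of fast atoms, however much energy they carry. A clear violation of the bounds could not be attributed to an undetected tail.

The apparent repulsion is therefore not special to one scar state or one quench. It is shared by the whole gas branch, and its threshold is set by the size of a bound state that is never occupied.

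\onecolumngrid
\clearpage
\section*{Supplementary Information}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Modeling}

\subsection{Gas states}\label{sec:gas}

We use $\hbar=2m=\kappa=1$, so that $g_{\rm 1D}=2c$ with $c=-2$. A gas state is a Bethe eigenstate with real rapidities $\lambda_1<\dots<\lambda_N$ that solve
\be\label{eq:BE}
L\lambda_j=2\pi I_j+\sum_k2\arctan(\lambda_{jk}/2),\qquad I_1<\dots<I_N,\qquad I_j\in\mathbb Z+\tfrac{N-1}2 .
\ee
Subtracting neighboring equations gives the exclusion principle $\lambda_{j+1}-\lambda_j\ge2\pi/L$. It has two consequences. First,
\be\label{eq:excl}
E\ge\Var\lambda=\frac1{N^2}\sum_{j<k}\lambda_{jk}^2\ge\frac{\pi^2n^2}{3}\Big(1-\frac1{N^2}\Big)\ge3n^2\qquad(N\ge4).
\ee
Second, if $F\ge0$ is bounded, even, and decreasing in $|\lambda|$, then uniformly in $x$,
\be\label{eq:pack}
\sum_jF(\lambda_j-x)\le\frac L{2\pi}\int_{-\pi n}^{\pi n}F(\lambda)\,d\lambda+O(1).
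\ee

\subsection{Dressing}

Let $(MF)_j=L^{-1}\sum_kK_{jk}(F_j-F_k)$. The Gaudin matrix, which is the Jacobian of Eq.~\eqref{eq:BE}, is $G=L(1-M)$. Thus $\tilde F=LG^{-1}F$ and
\be\label{eq:form}
[F,F']=\overline{F\,M\tilde F'}=\frac1{NL}\sum_{j<k}K_{jk}(F_j-F_k)(\tilde F'_j-\tilde F'_k)
\ee
for any two functions $F$ and $F'$. The matrix $M$ is symmetric and annihilates constants. Since $0<K_{jk}\le1$, we have $0\le\overline{FMF}\le n\Var F$. For $n<1$, it follows that
\be\label{eq:nu}
0\le[F,F]\le\nu\Var F,\qquad \nu=\frac n{1-n}.
\ee
Dressing is also well defined at higher densities. The matrix $K_{jk}$ is positive semidefinite, because a Lorentzian has a positive Fourier transform. Equation~\eqref{eq:pack} then gives
\be
M\le\max_j\frac1L\sum_kK_{jk}\le\frac2\pi\arctan\frac{\pi n}2+O(1/L),
\ee
so $(1-M)^{-1}$ is uniformly bounded for bounded $n$ and large $L$.

\section{Sum rules}

\subsection{Algebraic Bethe ansatz}

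Let $\psi$ be the Bose field. The monodromy and transfer matrices are
\be
T(y)=\begin{pmatrix}A&B\\C&D\end{pmatrix}={:}\,\mathcal P\exp\int_0^L\begin{pmatrix}-iy/2&\psi^\dagger\\c\psi&iy/2\end{pmatrix}dx\,{:}\,,\qquad \tau=A+D .
\ee
Define $a(y)=e^{-iyL/2}$, $d(y)=e^{iyL/2}$, $g(x,y)=ic/(x-y)$, $f=1+g$, and $\ket\mu=\prod_jB(\mu_j)\ket0$. We use four standard facts~\cite{KBI}, which are algebraic and hold for either sign of $c$.

(i) The operators $\tau(y)$ are bounded at fixed particle number. They commute with each other and with the total momentum $P$, and $\tau(y)^\dagger=\tau(y^*)$.

(ii) For $x_1<x_2<\cdots$, the amplitude of $\ket\mu$ is $\prod_ja(\mu_j)\sum_\sigma\prod_{j<k}f(\mu_{\sigma j},\mu_{\sigma k})\,e^{i\sum_j\mu_{\sigma j}x_j}$, where $\sigma$ runs over permutations.

(iii) With $\Lambda(y|\mu)=a(y)\prod_jf(y,\mu_j)+d(y)\prod_jf(\mu_j,y)$,
\be\label{eq:action}
\tau(y)\ket\mu=\Lambda(y|\mu)\ket\mu+\sum_kg(\mu_k,y)\Big[a(\mu_k)\prod_{l\ne k}f(\mu_k,\mu_l)-d(\mu_k)\prod_{l\ne k}f(\mu_l,\mu_k)\Big]\ket{\mu\setminus\mu_k,y}.
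\ee
For $\mu=\lambda$, the Bethe equations state that the two terms in the bracket are equal. We call their common nonzero value $\alpha_k$.

(iv) Slavnov's formula~\cite{Slavnov}, in the form of Ref.~\cite{KMT}: If $\lambda$ solves the Bethe equations and $\mu$ is arbitrary, then $\av{\lambda|\mu}$ equals $\det[\partial_{\lambda_j}\Lambda(\mu_k|\lambda)]/\det[g(\mu_k,\lambda_j)]$ times a factor independent of $\mu$.

From now on, all Bethe vectors are divided by the norm of $\ket\lambda$. For a set $S$ of indices, let $\ket{S;y_1\dots y_r}=\prod_{j\in S}\alpha_j\,\ket{\lambda\setminus\lambda_S,y_1,\dots,y_r}$, and let $W(y)=iG^{-1}\nabla_\lambda\Lambda(y|\lambda)$. Near $y=\lambda_j$, one has $\partial_{\lambda_k}\Lambda=-i\alpha_jG_{kj}\,g(y,\lambda_j)+O(1)$, and so $W_k(y)=\alpha_j\delta_{jk}\,g(y,\lambda_j)+O(1)$. Sending $\mu_j\to\lambda_j$ for $j\notin S$ in (iv) therefore gives
\be\label{eq:minor}
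\av{\lambda|S;y_1\dots y_r}=\frac{\det[W_j(y_l)]}{\det[g(y_l,\lambda_j)]},\qquad|S|=r,
\ee
where the rows are labeled by $j\in S$. This kind of reduction is familiar from the theory of local correlations~\cite{Pozsgay}.

\subsection{Removal of one atom}

Let $\ket\phi=\psi(0)\ket\lambda$, so that $\av{\phi|\phi}=n$, and let $p=\sum_j\lambda_j-P$. For any function $X$ of the commuting normal operators $p$ and $\tau(y)$, put $\av X=\bra\phi X\ket\phi/n$. By the spectral theorem this is an ordinary probability average; completeness of the Bethe states is not needed. Since $\psi(x)\ket\lambda=e^{ipx}\ket\phi$, the distribution of $p$ is the momentum distribution. Fact (ii) and its first derivative at $x_1=0$ give
\be\label{eq:hphi}
h(p)\ket\phi=\sum_jh(\lambda_j)\ket j
\ee
for every polynomial $h$ of degree at most one. Here $\ket j$ has $S=\{j\}$ and $r=0$.

We need overlaps of $\phi$ and $p\phi$ with a general $(N-1)$-particle vector $\ket\mu$ (compare the field form factor of Ref.~\cite{Kojima}). Add a rapidity $y\to i\infty$. By (ii), the atom that carries it lies within $O(1/|y|)$ of the origin. Placing another atom to its left changes the amplitude by a relative amount $O(1/y)$, on a fraction $O(1/|y|)$ of configuration space. At fixed $N$ and $L$, integrating $e^{iyx}\bra\lambda\psi^\dagger(x)\ket\mu$ over $x$ thus gives
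\be
\av{\lambda|y,\mu}=\frac{i\,a(y)}y\Big(1+\frac{ic(N-1)}y\Big)\Big[\av{\phi|\mu}+\frac{\av{p\phi|\mu}}y+O(y^{-2})\Big].
\ee
We compare this with Eq.~\eqref{eq:minor}. Because $i\partial_\lambda\ln f(y,\lambda)=-c/[(y-\lambda)(y-\lambda+ic)]$,
\be
W(y)=-\frac{c\,a(y)}{Ly^2}\Big(1+\frac{ic(N-1)}y\Big)\Big[1+\frac{2\tilde\lambda}y+O(y^{-2})\Big].
\ee
The Cauchy determinant in the denominator depends on $y$ as $\prod_l(y-y_l)/\prod_{j\in S}(y-\lambda_j)$. Matching the two leading orders, for $|S|=r+1$,
\begin{align}
\av{\phi|S;y_1\dots y_r}&=\frac{\det[1,W_j(y_l)]}{L\det[1,g(y_l,\lambda_j)]},\label{eq:l0}\\
\av{p\phi|S;y_1\dots y_r}&=\frac{2\det[\tilde\lambda_j,W_j(y_l)]}{L\det[1,g(y_l,\lambda_j)]}-\Big(\sum_{j\in S}\lambda_j-\sum_ly_l\Big)\av{\phi|S;y_1\dots y_r},\label{eq:l1}
\end{align}
where the first entry in each bracket is the first column. As a check, $r=0$ reproduces the known kinetic energy~\cite{Pozsgay,Yang},
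\be
E_K=\av{p^2}=\overline{\lambda(2\tilde\lambda-\lambda)}=E+2[\lambda,\lambda].
\ee
Finally, $[\tau(y),\psi^\dagger(x)]=\delta\tau(y)/\delta\psi(x)$ tends to $cB(y)$ as $x\to0$. Hence
\be\label{eq:left}
\bra\phi\tau(y)=\Lambda(y|\lambda)\bra\phi-c\bra\lambda B(y).
\ee

\subsection{Finite-size corrections}

We now take $y=i$. Call the two terms of $\Lambda(i|\lambda)$ $\Lambda_a$ and $\Lambda_d$. Since $f(i,\lambda)=(\lambda+i)/(\lambda-i)$ is a phase, $|\Lambda_a|=e^{L/2}$ and
\be
\ln\Big|\frac{\Lambda_d}{\Lambda_a}\Big|=-L+\sum_j\frac12\ln\frac{\lambda_j^2+9}{\lambda_j^2+1}.
\ee
The summand integrates to exactly $2\pi$ over the real line. By Eq.~\eqref{eq:pack}, $\Lambda_d/\Lambda_a$ is therefore exponentially small in $L$ at any bounded density.

We write $\simeq$ for equality up to $O(e^{-bL})$, where $b>0$ and the prefactor depend only on an upper bound for $E$. Such a bound also limits $n$, by Eq.~\eqref{eq:excl}. Every overlap below is a sum of $O(N^3)$ terms. Once the normalizing powers of $\Lambda_a$ and $\Lambda_a^*$ are divided out, all factors are bounded by fixed powers of $L$, because $|\lambda_j|\le\sqrt{NE}$, $|\lambda_{jk}|\ge2\pi/L$, and $(1-M)^{-1}$ is bounded. Differentiating $\Lambda_d$, or omitting a few of its factors, also costs at most a power of $L$. Terms containing $\Lambda_d$ or $\Lambda_d^*$ can thus be dropped. Between vectors, $\simeq$ means that these terms have been dropped; we use such relations only inside the overlaps.

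\subsection{Transfer matrix at the bound-state momentum}

Define
\be
\zeta=\frac{\tau(i)}{\Lambda_a},\qquad\xi=\frac{1-\zeta}2,\qquad\epsilon=1-(1-ip)\,\xi .
\ee
The residual $\epsilon$ measures how far $\xi$ is from $1/(1-ip)$. Equation~\eqref{eq:action}, the Bethe equations, and the identity $1/f(\lambda_k,\lambda_j)-1/f(\lambda_j,\lambda_k)=i\lambda_{kj}K_{jk}$ give
\be\label{eq:tauj}
\tau(y)\ket j=\Lambda(y|\lambda\setminus\lambda_j)\ket j+\sum_{k\ne j}i\lambda_{kj}K_{jk}\,g(\lambda_k,y)\ket{jk;y}.
\ee
Note that $g(\lambda,i)=-g(i,\lambda)=2/(1+i\lambda)$. We introduce
\be
\ket{u_j}=L\ket j,\qquad\ket{u_{jk}}=-\ket{u_{kj}}=\frac{-iL^2\lambda_{jk}}{\Lambda_a(1+i\lambda_j)(1+i\lambda_k)}\ket{jk;i}.
\ee
The last prefactor is $L^2/2\Lambda_a$ times the determinant $g(i,\lambda_k)-g(i,\lambda_j)$ that appears in Eq.~\eqref{eq:l0}. Equations~\eqref{eq:hphi} and \eqref{eq:tauj} become
\be\label{eq:xih}
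\xi\,h(p)\ket\phi\simeq\frac1L\sum_j\frac{h_j}{1-i\lambda_j}\ket{u_j}-\frac1{L^2}\sum_{j\ne k}h_j(1+i\lambda_j)K_{jk}\ket{u_{jk}}.
\ee
For $h=1-ip$, the first sum is $\ket\phi$ itself. Therefore
\be\label{eq:epsphi}
\epsilon\ket\phi\simeq\frac1{L^2}\sum_{j<k}K_{jk}(\lambda_j^2-\lambda_k^2)\ket{u_{jk}}.
\ee

For $y$ near $i$, we have $i\partial_\lambda\ln f(y,\lambda)=2t(\lambda)+2(y-i)v(\lambda)+O((y-i)^2)$. In particular, $W(i)/\Lambda_a\simeq2\tilde t/L$. Equation~\eqref{eq:left} gives $\bra\phi\xi\simeq-\bra\lambda B(i)/\Lambda_a$. Inserting these into Eqs.~\eqref{eq:minor}, \eqref{eq:l0}, and \eqref{eq:l1} yields
\be\label{eq:table}
\begin{aligned}
\av{\phi|u_{jk}}&\simeq\tilde w_j-\tilde w_k,\\
\av{p\phi|u_{jk}}&\simeq2(\tilde\lambda_j\tilde t_k-\tilde\lambda_k\tilde t_j)-(\lambda_j+\lambda_k-i)(\tilde w_j-\tilde w_k),\\
\bra\phi\xi\ket{u_j}&\simeq(1+i\lambda_j)\,\tilde t_j,\\
\bra\phi\xi\ket{u_{jk}}&\simeq i(1+i\lambda_j)(1+i\lambda_k)\,\Omega_{jk}.
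\end{aligned}
\ee
The last line is the limit $y\to i$ of Eq.~\eqref{eq:minor} with $(y_1,y_2)=(y,i)$. To first order in $y-i$, the numerator is $4(y-i)\Lambda_a^2\Omega_{jk}/L^2$, and the denominator is $2i(y-i)[g(i,\lambda_k)-g(i,\lambda_j)]/[(1+i\lambda_j)(1+i\lambda_k)]$.

\subsection{Unitarity}

We next show that
\be\label{eq:unit}
\av{|\zeta|^2}\simeq1,\qquad\av{p^2|\zeta|^2}\simeq\av{p^2}.
\ee
Two known facts motivate this. The phase $\prod_jf(i,\lambda_j)$ is the eigenvalue of the scattering matrix of photons on a two-level atom in a chiral waveguide~\cite{Rupasov}, and spin-chain transfer matrices obey a similar asymptotic inversion relation~\cite{Fagotti}. We give a direct proof, since $\phi$ also has components with bound states.

Apply $\tau(-i)=\tau(i)^\dagger$ to Eq.~\eqref{eq:tauj} with $y=i$, and divide by $|\Lambda_a|^2$. Here $g(i,-i)=-1$ and $f(i,-i)=0$. Four kinds of vector appear.

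(1) The coefficient of $\ket j$ is $|\Lambda(i|\lambda\setminus\lambda_j)/\Lambda_a|^2\simeq1$.

(2) The vector $\ket{jk;-i}$ arises from $\ket j$, and from $\ket{jk;i}$ by exchanging $i$ for $-i$. The sum of the dominant terms is proportional to $f(i,\lambda_k)g(\lambda_k,-i)+g(i,-i)g(\lambda_k,i)=0$.

(3) The coefficient of $\ket{jk;i}$ contains $\Lambda(-i|\lambda\setminus\{\lambda_j,\lambda_k\},i)$. Its dominant term, proportional to $d(-i)$, has the factor $f(i,-i)=0$.

(4) The overlaps of $\ket{jkl;i,-i}$ with $\phi$ and $p\phi$ are determinants that contain the columns $W(i)/\Lambda_a\simeq2\tilde t/L$ and $W(-i)/\Lambda_a^*=-[W(i)/\Lambda_a]^*\simeq-2\tilde t/L$. These columns are proportional, up to exponentially small terms.

Only the first kind survives. Together with Eq.~\eqref{eq:hphi}, this proves Eq.~\eqref{eq:unit}. Since $|\xi|^2-\re\xi=(|\zeta|^2-1)/4$, we may replace $|\xi|^2$ by $\re\xi$ in averages with weight $1$ or $p^2$.

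\subsection{Evaluation of the moments}

The third line of Eq.~\eqref{eq:table} gives $\av\xi\simeq\overline{(1+i\lambda)\tilde t}$. Dressing preserves averages, so
\be\label{eq:S1}
\av{|\xi|^2}\simeq\re\av\xi\simeq\overline t .
\ee
Next we combine Eqs.~\eqref{eq:epsphi} and \eqref{eq:table} and use Eq.~\eqref{eq:form}. The imaginary part of $\av{p\phi|u_{jk}}$ is $\av{\phi|u_{jk}}$, so that $\operatorname{Im}\av{p\epsilon}\simeq\av\epsilon$. We obtain
\be\label{eq:S2}
\av\epsilon\simeq[\lambda^2,w],\qquad\re\av{(1+ip)\epsilon}\simeq0,\qquad\re\av{\xi\epsilon}\simeq-\Delta .
\ee
By unitarity,
\be
\av{|1-\epsilon|^2}=\av{(1+p^2)|\xi|^2}\simeq\re\av{(1+p^2)\xi}=\re\av{(1+ip)(1-\epsilon)}\simeq1 .
\ee
Expanding the left side gives the mean-square residual,
\be\label{eq:S3}
\av{|\epsilon|^2}\simeq2[\lambda^2,w]=\delta^2 .
\ee
Lastly, Eq.~\eqref{eq:xih} with $h=1$ gives
\be\label{eq:S4}
\re\av{\xi^2}\simeq\overline{2t^2-t}+2[w,w]+\frac1{NL}\sum_{j<k}K_{jk}\lambda_{jk}(1-\lambda_j\lambda_k)\,\Omega_{jk}.
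\ee

\section{Bounds on the visible energy}

Throughout this section, $Q=\Ev(\kappa)=\av{w(p)}$ and $R=1/(1-ip)$. Thus $\re R=t(p)$, $|R|\le1$, and $R=\xi+\epsilon R$.

\subsection{Two-sided bound}

Iterating once gives $R=\xi+\xi\epsilon+\epsilon^2R$. The real part of the average is
\be
1-Q\simeq\overline t-\Delta+\re\av{\epsilon^2R}.
\ee
The last term is at most $\av{|\epsilon|^2}$ in magnitude, so Eq.~\eqref{eq:S3} proves Eq.~\eqref{eq:encl}. To center the Lorentzian at a real momentum $p_0$, use $\tau(p_0+i)$. The functions $f$ and $g$ depend only on differences, and $|a|$ and $|d|$ are unchanged. Every step then holds with $p-p_0$ and $\lambda_j-p_0$ in place of $p$ and $\lambda_j$.

\subsection{Apparent repulsion at all densities}

Since $\Ev$ increases with $k_c$, Eq.~\eqref{eq:main} follows from $Q<E$. Suppose instead that $Q\ge E$. As $w<1$, we then have $E<1$, and $n<1/\sqrt3$ by Eq.~\eqref{eq:excl}. Hence Eq.~\eqref{eq:nu} applies, and all the errors $O(e^{-bL})$ have absolute constants. Define
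\be
\Gamma=E-\overline w=\overline{\lambda^2w},\qquad J=\frac{E_K}{1+E_K}-E .
\ee

By Eqs.~\eqref{eq:S1} and \eqref{eq:S2}, with $\beta=1/(1+E_K)$,
\be
Q-\overline w\simeq-\re\av{\epsilon R}\simeq\re\big\langle\epsilon\,[\beta(1+ip)-R]\big\rangle .
\ee
The bracket has mean square $\beta^2(1+E_K)-2\beta+1-Q=J+E-Q$. In particular, $J\ge0$. Our supposition gives $Q-\overline w\ge\Gamma$, so the Cauchy-Schwarz inequality and Eq.~\eqref{eq:S3} imply
\be\label{eq:CS}
\Gamma^2\le\delta^2J+O(e^{-bL}).
\ee
We now show that the exclusion principle forbids this.

First we bound $J=[|E_I|(1-E)-E^2]/(1+E_K)$. Equation~\eqref{eq:nu} gives $|E_I|\le2\nu E$. Since $E_K\ge E$ and $J\ge0$,
\be\label{eq:J}
(1+E)J\le E\,[2\nu(1-E)-E].
\ee

Next we bound $\delta^2$. Let $s=\tilde w-w$, which obeys $s=Mw+Ms$ and $\overline s=0$. Because $K_{jk}|\lambda_{jk}|\le1$ and $|v|\le3\sqrt3/8<2/3$, we have $(Mw)_j\le2n/3$. At the index where $s$ is largest, $(Ms)_j\le n(s_{\max}-\overline s)=ns_{\max}$. Therefore $s_{\max}\le2\nu/3$. Writing $\lambda^2=w+\lambda^2w$,
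\be
\tfrac12\delta^2=[w,w]+\overline{\lambda^2w\,s}\le\nu\Var w+\tfrac23\nu\Gamma .
\ee
With $t_0=1/(1+E)$, and using $t\le1$ and $\overline{1/t}=1+E$,
\be\label{eq:var}
\Var w=\Var t\le\overline{(t-t_0)^2/t}=\overline t-t_0=\Gamma-\frac{E^2}{1+E}.
\ee
The elementary inequality $x-z\le x^2/4z$ for $z>0$ then yields
\be\label{eq:d2}
\delta^2\le2\nu\Big(\frac53\Gamma-\frac{E^2}{1+E}\Big)\le\frac{25}{18}\,\nu\,(1+E)\,\frac{\Gamma^2}{E^2}.
\ee

Finally, we multiply Eqs.~\eqref{eq:J} and \eqref{eq:d2} and insert $E\ge3n^2=3\nu^2/(1+\nu)^2$:
\be
\frac{\delta^2J}{\Gamma^2}\le\frac{25}{18}\Big(\frac{2\nu^2}E-2\nu^2-\nu\Big)\le\frac{25}{27}\Big(1+\frac\nu2-2\nu^2\Big)\le\frac{275}{288}.
\ee
The last maximum is attained at $\nu=1/8$. Equation~\eqref{eq:CS} now requires $\Gamma^2=O(e^{-bL})$. But Eq.~\eqref{eq:var} gives $\Gamma\ge E^2/2$, and Eq.~\eqref{eq:excl} gives $E\ge48/L^2$. This is a contradiction once $L$ exceeds an absolute constant $\ell_0$, whose value we have not computed. Equation~\eqref{eq:main} follows.

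\subsection{Strong-coupling limit and sharpness}

Let all $|\lambda_j|\le q\ll1$, and take $L$ so large that the exponential errors are $O(q^5)$. Exclusion gives $n=O(q)$. In the maximum norm $\|M\|\le2n$, so dressing preserves orders of magnitude. Thus $\tilde t=1+O(q^2)$, $\tilde v=2\tilde\lambda+O(q^3)$, and $\Omega_{jk}=2(\tilde\lambda_j-\tilde\lambda_k)+O(q^3)$. Using also $K_{jk}=1+O(q^2)$ and Eq.~\eqref{eq:encl},
\be
|E_I|=2n\Var\lambda\,[1+O(q)]=O(q^3),\qquad\Delta,\ \delta^2=O(q^5),\qquad Q=E+O(q^4).
\ee
By Eq.~\eqref{eq:form}, the double sum in Eq.~\eqref{eq:S4} equals $2[\lambda,\lambda]+O(q^5)$. Since $(\re\xi)^2=(\re\xi^2+|\xi|^2)/2$, Eqs.~\eqref{eq:S1} and \eqref{eq:S4} give
\be
\av{(1-\re\xi)^2}=\overline{w^2}+[w,w]+\tfrac12|E_I|+O(q^5)=\tfrac12|E_I|+O(q^4).
\ee
The difference between $w(p)$ and $1-\re\xi$ is at most $|\epsilon|$, whose root mean square is $O(q^{5/2})$. The root mean square of $1-\re\xi$ is $O(q^{3/2})$. The triangle inequality then gives
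\be\label{eq:w2}
\av{w(p)^2}=\tfrac12|E_I|+O(q^4).
\ee
From the definition~\eqref{eq:vis},
\be
Q-\Ev(k_c)=(1-k_c^2)\Big\langle w(p)^2\,\frac{1+p^2}{k_c^2+p^2}\Big\rangle .
\ee
The fraction lies between $1$ and $k_c^{-2}$, which proves Eq.~\eqref{eq:dilute}.

For sharpness, take consecutive quantum numbers placed symmetrically about zero. When $n<1$, the Jacobian of Eq.~\eqref{eq:BE} is symmetric and at least $L(1-n)$ everywhere, so a unique real solution exists. Subtracting neighboring equations shows that its spacings lie between $2\pi/L$ and $2\pi/[L(1-n)]$. In the thermodynamic limit we may thus take $q=\pi n/(1-n)$, and $|E_I|=\frac23\pi^2n^3[1+O(n)]$. For any fixed $k_c>1$, the right side of Eq.~\eqref{eq:dilute} is negative at small enough $n$. The threshold in Eq.~\eqref{eq:main} therefore cannot be raised. For the same state, to leading order, $E=\pi^2n^2/3$ and $\delta^2=2n\Var\lambda^2=8\pi^4n^5/45$. With $n=2/|\gamma|$, these give the ratios quoted in the main text.

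For an abrupt cutoff, use $p^2w^2=p^2-w-w^2$ and Eq.~\eqref{eq:w2}. The kinetic energy per atom at $|p|>k_c$ is at most
\be
\frac{\av{p^2w(p)^2}}{w(k_c)^2}=\frac{E_K-Q-\av{w(p)^2}}{w(k_c)^2}=\frac12\big(1+k_c^{-2}\big)^2|E_I|+O(q^4).
\ee

\end{document}
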